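\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf m}

\title{Exact thresholds and limiting distributions for regular spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $d$-regular graph or uniform hypergraph on $n$ vertices with no small cuts and few exact or approximate symmetries. We determine the critical window for the appearance of $H$ in an Erd\H{o}s--R\'enyi random (hyper)graph, and the limiting distribution of the number of copies. Both are governed by an explicit sum $\sigma^2$ over the small subgraphs of $H$.
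\begin{itemize}
\item[--] If $\sigma$ is bounded, then $H$ appears as soon as its expected count diverges. Inside the window the count is Poisson with a lognormal parameter.
\item[--] If $\sigma\to\infty$, possibly as a power of $n$, then $H$ appears only when its expected count is $\exp((\frac12+o(1))\sigma^2)$, and the time of appearance is Gaussian.
\end{itemize}
In both cases the count is lognormal above the window. The results apply to toroidal grids, almost all regular graphs of degree at least four, and tight Hamilton cycles. The proof replaces small subgraph conditioning by an argument that tolerates a stretched exponential loss in the second moment.
\end{abstract}

\maketitle

\section{Introduction}
There are three successively finer questions about the appearance of a spanning structure in a random graph: the order of the threshold, its leading constant, and the behavior inside the critical window. The first is addressed in great generality by theorems of Riordan \cite{Ri}, Johansson, Kahn and Vu \cite{JKV}, and Park and Pham \cite{PP}. The second was answered for non-linear Hamilton cycles by Narayanan and Schacht \cite{NS}, and for a wide class of regular graphs by Zhukovskii \cite{Zh}; see also \cite{MPPS}. For the third, Perkins \cite[Task 3]{Pe} points out that no general principle is available.

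The window is understood for several structures whose last obstacle is a vertex of low degree \cite{AKS,Ka,LL}. Much less is known when the threshold is set by the expected number of copies. Narayanan and Schacht conjectured that a non-linear Hamilton cycle appears once this expectation diverges. Chin \cite{Ch} proved their conjecture and found the limiting distribution of the number of cycles, using the small subgraph conditioning method of Robinson and Wormald \cite{RW}.

That method needs the second moment of the count to be within a constant factor of the squared mean. For a $d$-regular spanning graph in $G(n,p)$ at its first moment threshold, the ratio is at least $\exp(cn^{2/d})$. Fixing the number of edges removes one source of variance. This underlies Riordan's theorem, and the lognormal laws of Janson \cite{Ja} and Gao \cite{Ga} for spanning structures in denser random graphs. But other small subgraphs can leave a ratio of the same stretched exponential kind, as happens already for cubic graphs.

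We determine the window for a general class of regular graphs and hypergraphs, with no assumption that this ratio is bounded. In particular, we identify the members of the class for which the conclusion of the Narayanan--Schacht conjecture holds.

\subsection{Main definitions}
Fix $r,d\ge2$. A \emph{graph} will mean an $r$-uniform hypergraph, identified with its edge set. Let $H=H_n$ be a $d$-regular graph on $[n]$, and put
\[ h=\frac{dn}r,\qquad N=\binom nr,\qquad p_0=(n!)^{-1/h}\sim(e/n)^{r/d}.\]
For $F\subseteq H$ let $\partial F=d\,v(F)-r\,e(F)$. If $r=2$ and $F$ is induced, this is the number of edges leaving $F$. We call $H$ \emph{tame} if the following hold for some constant $\eta\in(0,1)$ and some $\zeta=o(1)$.
\begin{itemize}
\item[(H1)] $\partial F\ge d+1$ for every nonempty $F\subseteq H$ with $v(F)\le n/2$.
\item[(H2)] For each $U\subseteq[n]$, at most $\eta^{-1}\exp(|U|^{1-\eta})$ automorphisms of $H$ are supported on $U$.
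\item[(H3)] For $1\le j\le n/\log^3n$, at most $(\zeta/p_0)^j$ copies $H'$ of $H$ on $[n]$ have $|H'\setminus H|=j$.
\end{itemize}
Cut conditions like (H1) appear in \cite{CHL,Zh}. With $d$ in place of $d+1$, the threshold need not even have order $p_0$ \cite{Zh}. Condition (H3) prevents copies from appearing in clumps.

Let $Z$ be the number of copies of $H$. Write $E_m$ and $\bar Z(p)$ for its expectations in the uniform model $G(n,m)$ and the binomial model $G(n,p)$. With $N_F(\cdot)$ counting copies of $F$, define
\[ \rho(p)=\frac h{Np},\qquad \omega_F(p)=\frac{N_F(H)^2}{N_F(K_n)\,p^{e(F)}},\qquad \sigma(p)^2=\frac n2\rho(p)^2+\sum_F\omega_F(p). \]
The sum is over isomorphism types of connected graphs on at most $\log^2n$ vertices, other than a single edge and the \emph{loose pair} (two edges with exactly one common vertex). A single edge has $\omega_F=h\rho$, and we put $\sigma_*^2=\sigma^2+h\rho$. Throughout, $\cN$ is a standard Gaussian.

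\subsection{Results}
The first theorem gives the shape of the window in both models.

\begin{theorem}\label{thm:window}
Let $H$ be tame, $\sigma=\sigma(p_0)$ and $\sigma_*=\sigma_*(p_0)$. There are numbers $a=\sigma^2/2+o(1+\sigma^2)$ and $a_*=\sigma_*^2/2+o(1+\sigma_*^2)$ such that, uniformly in $m$ and $p$,
\begin{align}
\PP(H\subseteq G(n,m))&=1-\E\exp\big(-E_m\,e^{\sigma\cN-a}\big)+o(1),\label{eq:wm}\\
\PP(H\subseteq G(n,p))&=1-\E\exp\big(-\bar Z(p)\,e^{\sigma_*\cN-a_*}\big)+o(1).\label{eq:wp}
\end{align}
\end{theorem}
Thus the window has width of order $(1+\sigma)/\rho$ in $m$, and of order $p_0(1+\sigma_*)/n$ in $p$.

\begin{corollary}
A tame $H$ appears w.h.p.\ in $G(n,m)$ whenever $E_m\to\infty$ if and only if $\sigma(p_0)=O(1)$. The same holds in $G(n,p)$ with $\bar Z(p)$ and $\sigma_*(p_0)$.
\end{corollary}
\begin{proof}
If $\sigma$ is bounded, then so is $a$, and \eqref{eq:wm} tends to $1$. If $\sigma\to\infty$ along a subsequence, then \eqref{eq:wm} tends to $0$ along it when $\log E_m\sim\sigma^2/4$. The binomial case is identical.
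\end{proof}

The second theorem describes the number of copies.

\begin{theorem}\label{thm:count}
Let $H$ be tame, and let $Z$ count its copies in $G(n,m)$.
\begin{enumerate}
\item Suppose $m\le N/3$ and $\PP(Z>0)\to1$, and put $\sigma_m=\sigma(m/N)$. Then for some number $a_m=\sigma_m^2/2+o(1+\sigma_m^2)$ and a suitable coupling,
\[ \log(Z/E_m)=\sigma_m\cN-a_m+o(1+\sigma_m)\quad\text{w.h.p.} \]
\item If $\sigma(p_0)\to s<\infty$ and $E_m\to z<\infty$, then $Z\overset{d}\longrightarrow\mathrm{Pois}(ze^{s\cN-s^2/2})$.
\end{enumerate}
\end{theorem}

Let $\tau$ be the number of edges at which $H$ first appears in the random graph process.

\begin{corollary}\label{cor:ex}
The following graphs are tame.
\begin{enumerate}
\item The torus $\mathbb Z_\ell^k$ for fixed $k\ge3$, and almost every $d$-regular graph for $r=2$, $d\ge5$. Here $\sigma\to0$, so $E_\tau$ converges in distribution to a standard exponential variable.
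\item The torus $\mathbb Z_\ell^2$, with $\sigma^2\to8/e+8/e^2$, and almost every $4$-regular graph, with $\sigma^2\to8/e$.
\item Almost every triangle-free cubic graph. Here $\sigma^2\sim\frac92e^{-4/3}n^{1/3}$, and $\tau$, suitably centered and divided by $\sqrt{n/2}$, converges in distribution to $\cN$.
\item The tight Hamilton cycle for $r\ge3$, with $\sigma_*=O(1)$.
\end{enumerate}
\end{corollary}
In the last case we recover the threshold theorem of \cite{Ch} for tight cycles. In the others, to our knowledge, nothing finer than the leading constant \cite{Zh} was known.

The results have two limitations. When $\sigma\to\infty$, the centering $a$ is defined as an expectation, and we evaluate it only to first order. Also, irregular graphs are not covered, nor are graphs that fail (H3), such as powers of Hamilton cycles.

\subsection{Proof overview}
Our aim is to understand the fraction $\mu_e$ of copies that use an edge $e$, since this is essentially the gradient of $\log Z$. Moments of $\mu_e$ are sums over tuples of copies, weighted by a negative power of $Z$. We could estimate them by switchings if we knew that each edge has a small effect on $Z$. But that is the statement to be proved.

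To break this circle, we replace the denominator by a Lipschitz minorant $D$, for which switchings are valid by construction. They show that a large fixed number of random copies rarely have an edge in common. Hence all $\mu_e$ are small, and convexity then forces $D$ to equal the original denominator.

Next we compute the correlation of the gradient in two correlated random graphs. A central limit theorem follows by Stein's method, in the spirit of Chatterjee \cite{Cha}. We then descend into the window with the edge deletion martingale of \cite{JKV}. The last step is a subsampling argument, as in \cite{Ch}.

\subsection{Organization}
Section \ref{sec:mom} contains the counting and switching estimates. Section \ref{sec:reg} shows that all $\mu_e$ are small, and Section \ref{sec:clt} proves the central limit theorem. The theorems are deduced in Section \ref{sec:main}, and the examples are checked in Section \ref{sec:ex}.

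\subsection{Notation}
The positive constants $c,C$ may change from line to line. They may depend on $r,d,\eta$ and on the fixed integer $q$ used below. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. An event holds \emph{w.o.p.}\ if its complement has negligible probability. We set
\[ \delta=\frac1{4d(d+1)},\quad \eps=n^{-\delta/3},\quad K=\frac n{\log^3n},\quad M=e^{\log^2n},\quad \nu=(n!)^{1/n}\sim\frac ne. \]
The \emph{star} of a graph at a vertex is its set of edges there. A \emph{boundary vertex} of $F\subseteq H$ is one of degree less than $d$; there are at most $\partial F$ of these. Two copies of $H$ are \emph{far} if they have at most $K$ common edges, \emph{close} if they have at least $h-K$, and \emph{intermediate} otherwise. A tuple is far if all its pairs are.

\section{Moment computations}\label{sec:mom}
Let $F\subseteq H$ have $c(F)$ components. Since $p_0^{-e(F)}=\nu^{v(F)-\partial F/d}$, condition (H1) gives
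\begin{equation}\label{eq:gain}
n^{c(F)}p_0^{-e(F)}\le\nu^{v(F)}n^{-3\delta\,\partial F}\qquad\text{if }v(F)\le n/2.
\end{equation}
For larger $F$ the same holds with an extra factor $n$ on the right.

We count subgraphs of a bounded degree host by \emph{exploring} them: starting from a root in each component, we visit the vertices in breadth-first order and record their stars. Suppose that all but $t$ of $s$ steps have a default outcome known in advance. Then the number of records is at most
\begin{equation}\label{eq:rec}
\binom s{\le t}C^t\le(C/z)^te^{zs}\qquad\text{for every }z\in(0,1].
\end{equation}
Inside $H$ the default is the full star, and it fails only at boundary vertices.

\begin{lemma}\label{lem:iso}
Let $F\subseteq H$ have $v$ vertices, $b$ boundary vertices, and a root in each component. At most $C^{b+1}\exp(v^{1-\eta})$ automorphisms of $F$ fix the roots.
\end{lemma}
\begin{proof}
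An automorphism of prime order greater than $rd$ that fixes a vertex also fixes its neighbors. So the order of our group has no prime factor greater than $rd$. The order of its image in the symmetric group of the boundary also divides $b!$. Every prime divides $b!$ at most $b$ times, so this order is at most $C^b$. Elements of the kernel extend by the identity to automorphisms of $H$, and (H2) applies.
\end{proof}

Consequently, there are at most $n^2C^be^{v/2}$ isomorphisms between connected subgraphs $F$ of $H$ with $v(F)=v$ and $\partial F=b\ge1$. For fixed $b$ and $p\ge p_0$, summing over connected $F$ with at most $\log^2n$ vertices gives
\begin{equation}\label{eq:omega}
\sum_{\partial F\ge b}\omega_F=O(n^{2-b/d}).\qquad\text{In particular, }\ \sigma_*^2=O(n^{1-1/d})\ \text{ and }\ \rho=O(n^{-1/d}).
\end{equation}

Fix $q$. A tuple $(\pi_1,\dots,\pi_q)$ of permutations gives copies $H_i=\pi_iH$. An edge is \emph{shared} if it lies in at least two of them. Put $X=\sum_i|H_i|-|\bigcup_iH_i|$.

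\begin{lemma}\label{lem:mid}
For a uniformly random tuple, $\E[p_0^{-X};\text{ some pair is intermediate}]\le e^{-cK}$.
\end{lemma}
\begin{proof}
Call a vertex \emph{mixed} if two of the copies have stars there that are neither equal nor disjoint. Let $t_j$ count the mixed vertices of $H_1,\dots,H_j$. Put $F_j=H_j\cap\bigcup_{i<j}H_i$, so that $X=\sum e(F_j)$. Let $s_j=\min\{v(F_j),n-v(F_j)\}$ and $\gamma=\delta/q^3$. We claim that
\begin{equation}\label{eq:onecopy}
\E\big[p_0^{-e(F_j)}\,n^{2\delta\,\partial F_j-\gamma t_j}\,e^{s_j/2}\bigm|\pi_1,\dots,\pi_{j-1}\big]\le\exp(n^{1-c}).
\end{equation}

Fix $t=t_j$, $v=v(F_j)$ and $c(F_j)$. Boundary vertices of $F_j$ are mixed and $H$ is connected, so $c(F_j)\le t+1$. Choose roots for $F_j$ and explore it inside $\bigcup_{i<j}H_i$. At an unmixed vertex other than a root, the star is that of any earlier copy containing the edge by which we arrived. Next choose the preimages of the roots and explore $\pi_j^{-1}F_j$. Finally choose the isomorphism, using Lemma \ref{lem:iso}. There are at most
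\[ \binom n{\le t+1}^3C^{t+1}\exp(n^{1-\eta})\,n^{c(F_j)} \]
outcomes, each of probability at most $1/(n)_v$. The function $\log((n)_v/\nu^v)$ is concave in $v$, vanishes at $0$ and $n$, and equals $(\log2+o(1))n/2$ at $\lfloor n/2\rfloor$. Hence $(n)_v\ge\nu^ve^{s_j/2}$. Now \eqref{eq:onecopy} follows from \eqref{eq:gain}, and from \eqref{eq:rec} with $z=n^{-\gamma/4}$.

Multiplying over $j$, we get
\[ \E\big[p_0^{-X}\,n^{2\delta\,\partial F_2-q\gamma t_q}\,e^{s_2/2}\big]\le e^{o(K)}, \]
and any pair may be listed first. Every mixed vertex is a boundary vertex of some $H_i\cap H_j$, so some pair has $\partial(H_i\cap H_j)\ge t_q/q^2$. Therefore $\E[p_0^{-X}n^{q\gamma t_q}]\le e^{o(K)}$.

If instead an intermediate pair is listed first, then $s_2+\partial F_2\ge cK$. So the expectation of $p_0^{-X}n^{-q\gamma t_q}$ over tuples with an intermediate pair is at most $e^{-cK}$. Cauchy--Schwarz finishes the proof.
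\end{proof}

A \emph{weight} is a function $W=\beta^X\Psi$ on tuples, where $1\le\beta\le1/p_0$, and where $\Psi>0$ changes by a factor $e^{O(\eps)}$ when two values of one $\pi_i$ are exchanged. Let $T$ be the total weight of the tuples with no close pair.

Here is the basic switching. Let $\mathcal A$ be a set of far tuples in which each $\pi_i$ is prescribed on a set $A_i$, with $v=\sum|A_i|=O(K)$. Suppose that the shared edges which, for some $i$, lie in $H_i$ and meet $\pi_iA_i$ contribute at most $x$ to $X$. Then
\begin{equation}\label{eq:switch}
W(\mathcal A)\le e^{O(v/\log^3n)}\beta^xn^{-v}\,T.
\end{equation}
To see this, give the vertices of $A_i$ distinct partners outside $A_i$ whose images lie on no shared edge, and exchange the values of $\pi_i$ on partners. There are at least $(n-O(K))^v$ choices. The exchange lowers $X$ by at most $x$, changes $\Psi$ by a factor $e^{O(\eps v)}$, and creates no close pair. The new tuple determines the partners, and hence the old tuple. If $A_1=\emptyset$, the prescription may depend on $\pi_1$.

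We apply this to the part of the overlap attached to a marked set of edges. Let $S$ be a nonempty graph on $[n]$ with at most $K$ edges and maximum degree at most $d$. For the next lemma only, replace $H_1$ by $\pi_1(H\cup S)$ in the definition of shared edges and of $X$, and write $X^+$ for the new value of $X$.

A \emph{piece} is a component of the shared edges of one $H_i$, where for $i=1$ we also include $\pi_1S$. Pieces with different $i$ are regarded as distinct. The pieces of $H_1$ that contain an edge of $\pi_1S$ are \emph{initial}. A piece is \emph{active} if it can be reached from an initial piece by steps between pieces with a common edge. Let $k$ count the non-initial active pieces, and let $v$ be the sum of the orders of all active pieces.

\begin{lemma}\label{lem:pieces}
We have $\sum_{\mathrm{far}}\beta^{X^+}\Psi\,n^{\delta k}e^{v/10}\le C^{|S|}T$.
\end{lemma}
\begin{proof}
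List the initial pieces. Then go through the edges of the listed pieces in turn, appending each new piece that contains the current edge. For a non-initial piece $P$ in the list, let $F_P$ consist of its edges that lie in earlier pieces. This graph is nonempty and isomorphic to a subgraph of $H$. Let $i_P$ count the vertices of $P$ outside $F_P$ that lie in earlier pieces.

Call a vertex \emph{special} if it lies on $\pi_1S$, is a boundary vertex of some $F_P$, or is counted by some $i_P$. The number of special vertices and the number of active pieces are both at most
\[ t=r|S|+\sum_P(\partial F_P+i_P). \]
A vertex of an active piece that is not on $\pi_1S$ lies in at least two active pieces. Hence
\begin{equation}\label{eq:half}
\sum_P\big(v(F_P)+i_P\big)\ge(v-r|S|)/2.
\end{equation}
If such a vertex is not special, induction along the list shows that all active pieces through it have the same star, of size $d$.

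We describe the pieces and their preimages in order. For a piece $P$ of $H_i$:
\begin{enumerate}
\item Choose the preimage of the first vertex of the edge that led to $P$ ($n$ options), and explore $\pi_i^{-1}P$ from there. Initial pieces are explored from $S$, and skip the next two steps.
\item In $\pi_i^{-1}P$, mark the $i_P$ extra vertices and a root for each further component of $F_P$. Choose their images among the earlier vertices (at most $v$ options each).
\item Explore $\pi_i^{-1}F_P$, and explore $F_P$ inside the earlier pieces. Choose an isomorphism between them that respects the roots.
\item Choose the images of the remaining vertices (at most $n$ options each).
\end{enumerate}
We also record which pieces are appended at each edge.

The explorations, markings and appendings take $O(v)$ steps in total, and all but $O(t)$ of them have the default outcome. By \eqref{eq:rec} and Lemma \ref{lem:iso}, for given $v$ and $t$ the records and isomorphisms contribute a factor of at most $C^te^{v/10}$.

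A complete description prescribes each $\pi_i$ on the preimages of its active pieces. All of $S$ is among these preimages, so the proof of \eqref{eq:switch} applies to $\beta^{X^+}\Psi$, with $x=\sum e(F_P)$. Multiplying that bound by the numbers of options in steps (1), (2) and (4) gives at most
\[ e^{o(v)}\,T\prod_Pn^{c(F_P)-v(F_P)}p_0^{-e(F_P)}\Big(\frac vn\Big)^{i_P}\le T\,C^{|S|}e^{-v/3}n^{-\delta k}\Big(\frac C{\log^3n}\Big)^{t-r|S|}. \]
Here we used \eqref{eq:gain}, \eqref{eq:half} and $v=O(K)$. Summing over $v$ and over $t\ge r|S|$ proves the lemma.
\end{proof}

Take $S$ to be a single edge $e$ of $H$. Among far tuples, we obtain
\begin{align}
W(\pi_1e\text{ lies in all }q\text{ copies})&\le Cn^{-\delta(q-1)}T,\label{eq:common}\\
W(H_1\cap H_2\text{ has a component of order}>\log^2n)&\le n^{-\omega(1)}T.\label{eq:large}
\end{align}

For $q=2$ we also need lower bounds. Put $\pi=\pi_1^{-1}\pi_2$, so that shared edges correspond to the edges $e\in H$ with $\pi e\in H$. For an injection $\psi:A\to[n]$, let $e(\psi)$ count the edges $e\subseteq A$ of $H$ with $\psi e\in H$. Call $\psi$ \emph{detached} if $\pi$ extends $\psi$ and every shared edge meeting $A$ lies inside $A$.

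\begin{lemma}\label{lem:pair}
Let $q=2$ and $v=|A|\le K$. The far pairs in which $\psi$ is detached have weight at most $e^{O(v/\log^3n)}\beta^{e(\psi)}n^{-v}T$. If $v\le\log^2n$, they have weight at least
\[ (1-o(1))\beta^{e(\psi)}n^{-v}T-2W(\text{intermediate pairs}). \]
\end{lemma}
\begin{proof}
The upper bound is \eqref{eq:switch}. Together with \eqref{eq:common}, it shows that the far pairs with a prescribed value of $\pi(x)$ have weight $O(n^{-\delta}T)$. Write $U^+$ for the closed neighborhood of $U$ in $H$. After discarding weight $o(T)$, every far pair then has two properties: no shared edge meets $A\cup\pi^{-1}\psi A$, and $\pi(A^+)$ is disjoint from $(\psi A)^+$.

For such a pair, exchange the values of $\pi$ at $x$ and $\pi^{-1}\psi x$ for every $x\in A$. No shared edge is lost, at least $e(\psi)$ are gained, and $\psi$ becomes detached. The new pair is not close, and it arises at most $n^v$ times.
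\end{proof}

\section{Regularizing the count}\label{sec:reg}
Let $p\in[p_0,1]$ and $G=G(n,p)$. We first give absent edges a tiny positive weight. Put
\[ \theta=n^{-3r},\qquad u_e=\theta+(1-\theta)\mathbf 1\{e\in G\}/p, \]
so that $\E u_e=1$ and $u_e\le1/p$. The \emph{mass} of a copy $H'$ is $\prod_{e\in H'}u_e$ divided by the number of copies of $H$ on $[n]$. Let $L$ be the total mass, and $L_e$ the mass of the copies containing $e$. Fix any
\[ \lambda\ge\lambda(p):=\max\big\{M/\bar Z(p),\ \exp(-n/\log^4n)\big\}, \]
and define
\[ f=\log(L+\lambda),\qquad \mu_e=\frac{L_e}{L+\lambda},\qquad D(G)=\min_{G'\subseteq G}\ (L(G')+\lambda)\,e^{\eps|G\setminus G'|}. \]
Then $\lambda\le D\le L+\lambda$ and $D(G)\le D(G+e)\le e^\eps D(G)$.

Consider any subfamily of copies, with corresponding masses $\tilde L$ and $\tilde L_e$ in $G$. Deleting $e$ multiplies $u_e$ by at least $n^{-C}$. So for every graph $G'$, Jensen's inequality gives
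\begin{equation}\label{eq:jensen}
L(G')+\lambda\ge(\tilde L+\lambda)\exp\Big(-C\log n\sum_{e\in G\setminus G'}\frac{\tilde L_e}{\tilde L+\lambda}\Big).
\end{equation}
We will also use that, for every constant $C$,
\begin{equation}\label{eq:chi}
\frac n{\lambda\bar Z}\sum_{H'\text{ close to }H}(Cp)^{|H'\setminus H|}\quad\text{is negligible.}
\end{equation}
For $p\le2p_0$ this follows from (H3) and $\lambda\bar Z\ge M$. For larger $p$ we have $\lambda\bar Z\ge e^{cn}$ by (H2), while the sum is $e^{O(K\log n)}$.

Set $B=B(p)=(1+\sigma_*(p)^2)\log^5n$. By \eqref{eq:omega}, $B\le n^{1-c}$.

\begin{proposition}\label{prop:reg}
W.o.p.\ we have $\max_e\mu_e\le2n^{-\delta/2}$, $D=L+\lambda$, and $\sum_e\mu_e^2\le B$. Moreover, $\E[(L/D)^2;\mathcal E]$ is negligible whenever $\PP(\mathcal E)$ is.
\end{proposition}
\begin{proof}
Define
\[ W(\pi_1,\dots,\pi_q)=n!^{-q}\,\E\Big[D^{-q}\prod_i\prod_{e\in H_i}u_e\Big], \]
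whose total is $\E(L/D)^q$. The product tilts the law of $G$ into another product measure, and $\E u_e^j=(1+O(\theta))p^{1-j}$ for $1\le j\le q$. An exchange alters the tilted measure at $O(1)$ edges. Hence $W$ is a weight with $\beta=1/p$. By Lemma \ref{lem:mid} and $D\ge\lambda$, tuples with an intermediate pair have weight at most $e^{-cK}$.

Call a copy \emph{light} if the copies close to it have total mass at most $\lambda/n$. Let $\tilde L$ and $\tilde L_e$ refer to the light copies. We have
\[ \mathbf 1\{H_1\text{ is not light}\}\le\frac n{\lambda\bar Z}\sum_{H'\text{ close to }H_1}\ \prod_{e\in H'\setminus H_1}pu_e. \]
Insert this in the expectation defining $W$, and put $S=\pi_1^{-1}(H'\setminus H_1)$. The additional factors $u_e$ replace $\beta^X\Psi$ by at most $2^{|S|}\beta^{X^+}\Psi$. By Lemma \ref{lem:pieces} and \eqref{eq:chi}, far tuples with a member that is not light contribute at most $n^{-\omega(1)}T$. Therefore
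\begin{equation}\label{eq:T}
T\le2\,\E(\tilde L/D)^q+o(1).
\end{equation}

Let $\mathcal B$ be the event that $\tilde L_e>n^{-\delta/2}(\tilde L+\lambda)$ for some $e$. Outside $\mathcal B$, inequality \eqref{eq:jensen} gives $D\ge\tilde L+\lambda$. On $\mathcal B$, sample $q$ light copies through such an $e$ independently, in proportion to their masses. Two of them are close with probability $O(n^{\delta/2-1})$. Hence \eqref{eq:common} gives
\begin{equation}\label{eq:bad}
\E\big[\big((\tilde L+\lambda)/D\big)^q;\mathcal B\big]\le2n^{\delta q/2}\big(Chn^{-\delta(q-1)}T+e^{-cK}\big)\le n^{2-\delta q/2}(T+1).
\end{equation}
For large $q$ it follows that $\E(\tilde L/D)^q\le1+o(T+1)$, and then \eqref{eq:T} gives $\E(\tilde L/D)^q\le2$. By H\"older's inequality this holds for all $q\ge1$. So $T\le5$ for all $q$, and in particular $\E[L/D]\le5$.

Now take $q=2$. In a close pair, bound the mass of the second copy by $\bar Z^{-1}\prod_{e\in H_2\setminus H_1}pu_e$, and bound one factor $1/D$ by $1/\lambda$. This gives
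\begin{equation}\label{eq:close}
W(\text{close pairs})\le\frac{\E[L/D]}{\lambda\bar Z}\sum_{H'\text{ close to }H}(2p)^{|H'\setminus H|}=n^{-\omega(1)}.
\end{equation}
Having treated far, intermediate and close pairs, we conclude that $\E((L-\tilde L)/D)^2$ is negligible. With $\E(\tilde L/D)^4\le2$, this proves the last assertion. It also shows that $L-\tilde L\le D/n$ w.o.p., in which case $(\tilde L+\lambda)/D\ge1/2$. Since $q$ is arbitrary in \eqref{eq:bad}, $\PP(\mathcal B)$ is negligible. This bounds $\max\mu_e$. Applying \eqref{eq:jensen} to all copies then gives $D=L+\lambda$.

Finally, let $k$ count the components of $H_1\cap H_2$ of order at most $\log^2n$, and let $j=\lceil\log^2n\rceil$. Lemma \ref{lem:pair} gives $\sum_{\mathrm{far}}W\binom kj\le T(C\sigma_*^2)^j/j!$. With \eqref{eq:large}, this shows that the pairs with $X>B/2$ have negligible weight. But $\sum_eL_e^2$ is the sum of $X$ over pairs of copies, weighted by the product of their masses. So Markov's inequality gives $\sum\mu_e^2\le B$ w.o.p.
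\end{proof}

Let $g(x)=-\log(1-x)-x$. For a set $I$ of $r$-sets, let $\E_I$ denote the average over the states of the edges in $I$.

\begin{lemma}\label{lem:cons}
\begin{enumerate}
\item W.o.p., $|L-Z/\bar Z|\le n^{-r}(L+\lambda)$ and $\sum_{e\in G}\mu_e=\frac{hL}{L+\lambda}+O(n^{-r})$.
\item If $b\ge1/n$ and $\sum_{e\in I}\mu_e^2\le b$ w.o.p., then $|f-\E_If|=O(\sqrt b\log^2n)$ w.o.p.
\item For fixed $\lambda$, $\E f$ increases with $p$, and
\[ \frac{d\,\E f}{d\log p}=\E\Big[\sum_{e\in G}g(\mu_e);\ \max_e\mu_e\le2n^{-\delta/2}\Big]+O(n^{-r}). \]
In particular, $\E f\ge-CB\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) W.o.p.\ the bound on $\max\mu_e$ holds in every graph $G+e$. Then $L_e\le\theta(L+\lambda)$ for each $e\notin G$. So the copies not contained in $G$ have mass at most $N\theta(L+\lambda)$, even when counted once for each missing edge. Each copy in $G$ has mass $(1+O(h\theta))/\bar Z$.

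(2) Talagrand's inequality \cite{Ta} states that, in a product space, $\PP(A)\PP(d_T(\cdot,A)\ge x)\le e^{-x^2/4}$. Here $d_T(G,A)=\sup_{\|\alpha\|_2=1}\inf_{G'\in A}\sum_{e\in G\triangle G'}|\alpha_e|$. Condition on the edges outside $I$ and take $A=\{f\le y\}$. By \eqref{eq:jensen}, a graph with $\sum_I\mu_e^2\le b$ and $f\ge y+C\sqrt b\log^2n$ has $d_T\ge\log n$. This gives concentration about the conditional median. Concentration about the conditional mean follows, since $0\le f-\log\lambda\le n^2$.

(3) For $e\in G$ we have $f(G)-f(G-e)=-\log(1-\alpha\mu_e)$, where $\alpha=1-\theta/u_e=1-O(\theta)$. Differentiating the measure contributes the sum of these differences. Differentiating the weights $u_e$ contributes $-\sum_{e\in G}\alpha\mu_e$. So the derivative is exactly $\E\sum_{e\in G}g(\alpha\mu_e)$, and each term lies in $[0,C\log n]$. For the last claim, integrate up to $p=1$, where $L=1$.
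\end{proof}

Put $R=R(p)=\sqrt B\log^3n$. Call $(p,\lambda)$ \emph{supercritical} if $\E f\ge\log\lambda+R$. In that case $L\ge M\lambda$ w.o.p., by Lemma \ref{lem:cons}(2). Supercriticality is preserved when $p$ increases, and when $\lambda$ decreases subject to $\lambda\ge\lambda(p)$.

\section{Small subgraph fluctuations}\label{sec:clt}
In this section $(p,\lambda)$ is supercritical, $\sigma=\sigma(p)$ and $\rho=\rho(p)$. Put $\hat\rho=-\log(1-\rho)$. Let $Y$ be the centered version of
\[ \frac{\log D-\hat\rho\,e(G)}{\sqrt{1+\sigma^2}}, \]
and set
\[ V(p)=-\frac{d\,\sigma^2}{d\log p}=n\rho^2+\sum_Fe(F)\omega_F. \]
For $\kappa\in[p,1]$, let $G'$ be a second copy of $G(n,p)$, coupled with $G$ independently over edges so that $\PP(e\in G'\mid e\in G)=\kappa$. Primes indicate quantities computed in $G'$, and $I=G\cap G'$.

\begin{lemma}\label{lem:cov}
Let $\varphi=\varphi_0(Y)$, where $\varphi_0:\mathbb R\to[1,3]$ is a fixed Lipschitz function. Uniformly for $\kappa\ge\log^{-3}n$,
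\[ \E\Big[\varphi\sum_{e\in I}(\mu_e-\rho)(\mu'_e-\rho)\Big]=(\E\varphi+o(1))\,V(p/\kappa)+O\big(n^{-c}(1+\sigma^2)\big). \]
\end{lemma}
\begin{proof}
Let $Q$ be the left side, and let $V^*=\E\sum_{e\in G}(\mu_e-\rho)^2$. Write $\approx$ for equality up to $O(n^{-c}(1+\sigma^2+V^*))$. It is enough to prove the lemma with this error. Indeed, the case $\varphi=\kappa=1$ then gives $V^*=O((1+\sigma^2)\log^2n)$.

\emph{Passing to differences.} With $x_e=\mu_e-\rho$, we have the identity
\[ \sum_Ix_ex'_e=\frac1{2|I|}\sum_{e,\tilde e\in I}(\mu_e-\mu_{\tilde e})(\mu'_e-\mu'_{\tilde e})+\frac1{|I|}\sum_Ix_e\sum_Ix'_e. \]
W.o.p.\ $|I|=(1+O(n^{-c}))\kappa Np$, all degrees in $G$ are $O(Np/n)$, and $\sum_Gx_e=h-\rho\,e(G)+o(1)$. Given $G$, its edges lie in $I$ independently. Thus $\E(\sum_Ix_e)^2=O(B)$, and the last term contributes $O(n^{-c})$. Intersecting pairs $e,\tilde e$ contribute $O(V^*/(\kappa n))$, up to a negligible error. So, for fixed disjoint $e,\tilde e$,
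\begin{equation}\label{eq:diff}
Q\approx\frac{\kappa Np}2\,\E\Big[\varphi\,\frac{(L_e-L_{\tilde e})(L'_e-L'_{\tilde e})}{(L+\lambda)(L'+\lambda)}\Bigm|e,\tilde e\in I\Big].
\end{equation}

\emph{An exact cancellation.} Let $J$ consist of the $r$-sets meeting $e\cup\tilde e$. Since $\sum_J\mu_{e'}=O(1)$, Proposition \ref{prop:reg} and Lemma \ref{lem:cons}(2) give $|f-\E_Jf|\le n^{-c}$ w.o.p. Chernoff's bound gives $\hat\rho\,|e(G)-\E_Je(G)|\le n^{-c}$ w.o.p. So we may replace $\varphi e^{-f-f'}$ in \eqref{eq:diff} by
\[ \Phi=\varphi_0(\E_JY)\exp(-\E_Jf-\E_Jf'). \]
The relative error $O(n^{-c})$ is acceptable by Cauchy--Schwarz. The exceptional event is harmless, because changing the edges in $J$ changes $L$ by at most a factor $n^C$.

Put $\beta=\E u_eu'_e=(1+O(\theta))\kappa/p$, which lies in $[1,1/p]$. Define
\[ \widehat W(\pi_1,\pi_2)=n!^{-2}\,\E\Big[\Phi\prod_{H_1}u\prod_{H_2}u'\Big]. \]
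Then $\beta^{-X}\widehat W$ depends only on $H_1\setminus J$ and $H_2\setminus J$.

Only copies containing exactly one of $e,\tilde e$ contribute to \eqref{eq:diff}. Among pairs of such copies, let $\mathcal A$ consist of those with $e\in H_1\cap H_2$, and $\mathcal A'$ of those with $e\in H_1$ and $\tilde e\in H_2$. The conditioning multiplies their weights by $(1+O(\theta))p^{-2}/\beta$ and $(1+O(\theta))p^{-2}$ respectively, with the same factor $1+O(\theta)$. By the symmetry between $e$ and $\tilde e$,
\[ Q\approx N\big(\widehat W(\mathcal A)-\beta\,\widehat W(\mathcal A')\big). \]

Let $k$ count the shared edges in $J\setminus\{e,\tilde e\}$. Exchanging the vertices of $e$ with those of $\tilde e$ in $H_2$ is a bijection from $\mathcal A$ to $\mathcal A'$, and it preserves $\beta^{-X}\widehat W$. Hence $\sum_{\mathcal A}\beta^{-k}\widehat W=\beta\sum_{\mathcal A'}\beta^{-k}\widehat W$. Subtracting this identity gives
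\begin{equation}\label{eq:cancel}
Q\approx N\sum_{\mathcal A}(1-\beta^{-k})\widehat W-N\beta\sum_{\mathcal A'}(1-\beta^{-k})\widehat W.
\end{equation}

Both sums have nonnegative terms. In each we may therefore replace $\Phi$ by $\varphi/(DD')$, at the cost of a factor $1+O(n^{-c})$ and, by Proposition \ref{prop:reg}, a negligible additive error. The resulting function $W$ is a weight, and it is invariant under relabeling both copies. Its intermediate pairs have weight at most $e^{-cK}$. Its close pairs have negligible weight, exactly as in \eqref{eq:close}. So $T=\E\varphi+o(1)$.

\emph{Evaluating the two sums.} Let $\langle\cdot\rangle$ be the $W$-average over far pairs. Let $X_1$ count the components of $H_1\cap H_2$ that are single edges, and put $X_2=X-X_1$. Assume for now that $p\le n^{-1/(10d)}$, so that $\beta\ge n^c$. Lemma \ref{lem:pair} and \eqref{eq:large} give, up to negligible errors,
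\[ \langle X_1\rangle\sim\kappa h\rho,\qquad\langle X_1(X_1-1)\rangle\sim(\kappa h\rho)^2,\qquad\langle X_2\rangle\sim\sum_{e(F)\ge2}e(F)\kappa^{e(F)}\omega_F. \]
The last sum includes the loose pair. It counts each $\psi$ once for every connected spanning subgraph of its shared edges, but the proper subgraphs have relative weight at most $(1+1/\beta)^{e(\psi)}-1=o(1)$.

Let $N_2$ count the pairs of edges of $H$ with at least two common vertices. Then $\sigma^2\ge c(N_2^2+n)\rho^2$, so $N_2\rho^2=O(\sigma^2/\sqrt n)\approx0$. There are $n\binom d2-O(N_2)$ loose pairs in $H$. They contribute $(1+o(1))(d-1)^2n\kappa^2\rho^2+O(N_2\rho^2)$ to $\langle X_2\rangle$.

Now average \eqref{eq:cancel} over $e$ and $\tilde e$. In $\mathcal A$, we have $k\ge1$ if $e$ is counted by $X_2$, or if $e$ is counted by $X_1$ and $\tilde e$ meets another shared edge. Since $X_1X_2/n=o(X_2)$, the first term is
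\[ (1+o(1))\,T\,\big\langle X_2+r^2X_1(X_1-1)/n\big\rangle=(1+o(1))\,T\big(\langle X_2\rangle+d^2n\kappa^2\rho^2\big). \]

In $\mathcal A'$, one of $e,\tilde e$ must meet a shared edge, and the other has $(1-o(1))h$ choices. The number of unshared edges of $H_i$ that meet a shared edge is $r(d-1)X_1$, up to three corrections. The first is $O(X_2)$. The second comes from edges that meet two isolated shared edges, and the third from edges that meet one in two or more vertices. By Lemma \ref{lem:pair}, these last two have averages $O(\kappa^2h\rho^2)$ and $O(N_2\rho)$. As $\beta h/N\sim\kappa\rho$, the second term of \eqref{eq:cancel} is
\[ (1+o(1))\,T\cdot2d(d-1)n\kappa^2\rho^2+O\big(\rho\langle X_2\rangle+N_2\rho^2\big). \]
The lemma follows from $(d-1)^2+d^2-2d(d-1)=1$.

If instead $p>n^{-1/(10d)}$, the upper bounds above remain valid. There are at most $n^2C^v$ isomorphisms between connected subgraphs of $H$ of order $v$. So both terms of \eqref{eq:cancel}, and $V(p)$ itself, are $O(n^{-c})$.
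\end{proof}

Extend $E_m$, which is proportional to the falling factorial $(m)_h$, to real $m$. Put $w(p)=\log(E_{Np}/\bar Z(p))$. Taylor expansion gives, w.h.p.,
\begin{equation}\label{eq:Em}
\log E_{e(G)}=\log\bar Z(p)+w(p)+\hat\rho\,(e(G)-Np)+o(1).
\end{equation}

\begin{proposition}\label{prop:clt}
Let $p\le1/2$ and $a(p)=w(p)-\E f$. Then $a(p)=\sigma^2/2+o(1+\sigma^2)$. Under a suitable coupling, w.h.p.
\[ \log(Z/E_{e(G)})=\sigma\cN-a(p)+o(1+\sigma). \]
\end{proposition}
\begin{proof}
Write $\Delta_eU(G)=U(G+e)-U(G-e)$. Comparing Fourier coefficients gives the standard identity
\[ \operatorname{Cov}(U_1,U_2)=\int_p^1\frac1\kappa\,\E\sum_{e\in I}\Delta_eU_1(G)\,\Delta_eU_2(G')\,d\kappa. \]
The integrand equals $p\sum_e\E[\Delta_eU_1(G)\Delta_eU_2(G')]$. Take $U_1=\chi(Y)$ and $U_2=Y$, where $|\chi'|,|\chi''|\le1$. We always have $\Delta_e\chi(Y)=(\chi'(Y)+O(\eps))\Delta_eY$. Also, w.o.p.\ for every $e\in G$,
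\[ \sqrt{1+\sigma^2}\,\Delta_eY=(1+O(\eps))(\mu_e-\rho)+O(\theta). \]
By Cauchy--Schwarz the integrand is $O(\log^2n)$, so the range $\kappa<\log^{-3}n$ can be ignored. On the rest, apply Lemma \ref{lem:cov} with $\varphi_0=2+\chi'$ and with $\varphi_0=2$, and subtract. Since
\[ \int_p^1V(p/\kappa)\frac{d\kappa}\kappa=\sigma(p)^2-\sigma(1)^2=\sigma^2-o(1), \]
we obtain
\[ \E[Y\chi(Y)]=\frac{\sigma^2}{1+\sigma^2}\,\E\chi'(Y)+o(1). \]
The choice $\chi(y)=y$ bounds the variance of $Y$. By Stein's characterization of the normal law, $Y$ is asymptotically Gaussian with variance $\sigma^2/(1+\sigma^2)$. W.o.p.\ we have $\log D=f=\log(Z/\bar Z)+o(1)$. So \eqref{eq:Em} gives the second assertion.

For the first, keep $\lambda$ fixed and let the density increase from $p$ to $1$. The pair stays supercritical. Expand $g$ about $\rho$ in Lemma \ref{lem:cons}(3). The linear term has mean $O(n^{-r})$ by Lemma \ref{lem:cons}(1), and the quadratic term is given by Lemma \ref{lem:cov}. Thus
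\[ \frac{d\,\E f}{d\log p}=Np\,g(\rho)+\big(\tfrac12+o(1)\big)V(p)+O\big(n^{-c}(1+\sigma^2)\big). \]
On the other hand,
\[ \frac{dw}{d\log p}=\sum_{i<h}\frac i{Np-i}=Np\,g(\rho)+O(\rho). \]
At density $1$ we have $w=0$ and $f=\log(1+\lambda)$. The latter is $o(1)$, because $\log\lambda+R\le\log(1+\lambda)$. Integrating proves the assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:window} and \ref{thm:count}}\label{sec:main}
From now on $\lambda=\lambda(p)$. The quantity $\E f-\log\lambda$ is continuous and increasing in $p$. It is $o(1)$ at $p_0$, and it exceeds $R$ at $2p_0$ by Lemma \ref{lem:cons}(3). Let $p_1$ be the point where it equals $R$. Then every $p\ge p_1$ is supercritical.

The same lemma shows that $\lambda(p_1)=M/\bar Z(p_1)$ and $\log\bar Z(p_1)\le n^{1-c}$. By (H2), $p_1=(1+O(n^{-c}))p_0$. A relative change of $O(n^{-c})$ in $p$ alters $\sigma$, $\sigma_*$, $B$ and $R$ only by factors $1+o(1)$.

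Let $(G_m)$ be the random graph process. For $p\in[p_1,1/2]$, realize $G(n,p)$ as $G_{\bm}$, where $\bm$ is an independent binomial variable. Put
\[ Z_m=Z(G_m),\qquad \Lambda=\log(Z_\bm/E_\bm),\qquad M_m=\lambda(m/N)\bar Z(m/N). \]
Decrease $m$ from $\bm$, and stop at the first time $m^*$ at which $Z_m<M_m$ or $m\le(1-3R/h)\bm$.

\begin{lemma}\label{lem:delete}
W.h.p., $\log(Z_m/E_m)=\Lambda+O(n^{-c}(1+\sigma(p)))$ for all $m^*\le m\le\bm$.
\end{lemma}
\begin{proof}
W.o.p.\ $Z_m<M$ for all $m\le Np_0$, by Markov's inequality. For larger $m$, the graph $G(n,m/N)$ has exactly $m$ edges with probability at least $1/(N+1)$. So the w.o.p.\ conclusions of Proposition \ref{prop:reg} and Lemma \ref{lem:cons}(1) hold for all these $G_m$ at once. We may stop the process if they fail.

Let $\xi$ be the fraction of copies destroyed in passing from $G_m$ to $G_{m-1}$. Its conditional mean is $h/m$. While $Z_m\ge M_m$, deleting $e$ gives $\xi\le4\mu_e$. So $\xi=o(1)$, and its conditional second moment is $O(B/m)$. The increment $\log(1-\xi)-\log(1-h/m)$ therefore has conditional mean and variance $O(B/m)$.

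There are $O(mR/h)$ steps. By Doob's inequality, it suffices to check that $BR/h\le n^{-c}(1+\sigma)$. Up to logarithms, $BR/h$ is at most $(1+\sigma^3+(h\rho)^{3/2})/n$. We have $\sigma^2\le n^{1-c}$, and $(h\rho)^{3/2}/n=O(\sigma\sqrt\rho)$ because $\sigma^2\ge n\rho^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Take $p=p_1$ and $a=a(p_1)$. W.h.p.\ $M_m=M$ for all $m\le\bm$, and $\log Z_\bm=(1+o(1))R$. So the process stops because $Z_m$ falls below $M$, and $M/2\le Z_{m^*}<M$. By Markov's inequality, w.h.p.\ no copy survives a further $O(m^*\log^2n/h)$ steps. Hence
\[ \log E_\tau=-\Lambda+o(\sigma)+O(\log^2n). \]
If $\sigma\ge\log^3n$, this and Proposition \ref{prop:clt} prove \eqref{eq:wm}.

Suppose that $\sigma<\log^3n$, so that the error in Lemma \ref{lem:delete} is $o(1)$. By Lemma \ref{lem:mid}, the expected number of intermediate pairs in $G_\bm$ is at most $\bar Z^2e^{-cK}=o(1)$. Let $Z'_m$ count the copies in $G_m$ that are close to another copy in $G_\bm$. By (H3) and the Lipschitz property of $D$,
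\[ \E\frac{Z'_\bm}{\bar ZD}\le2\,\E[L/D]\sum_{j\ge1}(\zeta/p_0)^j(2p_1)^j=o(1). \]
So $Z'_\bm=o(Z_\bm)$ w.h.p. As $m$ decreases, $Z'_m/E_m$ is a nonnegative martingale. Hence w.h.p.\ $Z'_m=o(z_m)$ for all $m\le\bm$, where $z_m=E_me^\Lambda$. The remaining copies are pairwise far.

Condition on the process down to time $m^*$, and let $m\le m^*$. If $z_m<1/n$, then w.h.p.\ $Z_m=0$. Otherwise $m^*-m=O(m\log^2n/h)$. For fixed $k$, any $k$ pairwise far copies then survive to time $m$ with probability
\[ \prod_{i=m+1}^{m^*}\Big(1-\frac{kh-O(K)}i\Big)=(1+o(1))\Big(\frac{E_m}{E_{m^*}}\Big)^k. \]
So the $k$th factorial moment of $Z_m-Z'_m$ is $(1+o(1))z_m^k$. Thus $Z_m$ is asymptotically $\mathrm{Pois}(z_m)$ when $z_m$ is bounded, and $Z_m=(1+o(1))z_m$ w.h.p.\ when $z_m\to\infty$. For $m>m^*$ we have $Z_m>0$ and $z_m\ge M/3$. In all cases,
\[ \PP(Z_m=0)=\E e^{-z_m}+o(1)=\PP(\log\mathcal X-\Lambda>\log E_m)+o(1), \]
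where $\mathcal X$ is an independent standard exponential variable. Since $(\log\mathcal X-\sigma\cN)/(1+\sigma)$ has bounded density, Proposition \ref{prop:clt} gives \eqref{eq:wm}.

For \eqref{eq:wp}, put $a_*=a-w(p_1)$, and note that $w(p_1)\sim-h\rho/2$. If $|p/p_1-1|\le3R/h$, then $w(p)=w(p_1)+O(BR/h)$. Average \eqref{eq:wm} over a binomial number of edges. By \eqref{eq:Em}, this adds an independent, asymptotically Gaussian term of variance $(1+o(1))h\rho$, which gives \eqref{eq:wp}. At the two ends of this range, $\log\bar Z(p)-a_*$ equals $(-2+o(1))R$ and $(4+o(1))R$. Monotonicity therefore covers all other $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Part 2 follows from the Poisson approximation above and Proposition \ref{prop:clt}.

For part 1, let $R=R(m/N)$ and $p=(1+R/(4h))m/N$. Suppose first that $p\ge p_1$. Since $R^2\gg h\rho$, w.h.p.\ $\bm\ge m$ and $\log(E_\bm/E_m)\sim R/4$. Supercriticality gives $\log(Z_\bm/M_\bm)\ge(1-o(1))R$. So the process does not stop before time $m$, and Lemma \ref{lem:delete} and Proposition \ref{prop:clt} apply.

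If $p<p_1$, start from $p_1$ instead; again $\bm\ge m$ w.h.p. When $\sigma\ge\log^3n$, the assumption $\PP(Z>0)\to1$ and \eqref{eq:wm} give $(\log E_m-a)/\sigma\to\infty$. So $m>m^*$ w.h.p., and Lemma \ref{lem:delete} applies. When $\sigma<\log^3n$, the assumption gives $z_m\to\infty$ in probability, and we showed above that then $Z_m=(1+o(1))z_m$.
\end{proof}

\section{Proof of Corollary \ref{cor:ex}}\label{sec:ex}
Say that a permutation $\pi$ \emph{breaks} $e\in H$ if $\pi e\notin H$. For (H3) we must show that, for $1\le j\le K$, at most $|\Aut H|(\zeta/p_0)^j$ permutations break exactly $j$ edges.

\subsection*{Tori}
Let $H=\mathbb Z_\ell^k$, so that $d=2k$. Subgraphs with $v\le n/2$ vertices have $\partial F\ge cv^{1-1/k}$ \cite{BL}. Those of bounded order have $\partial F\ge dv^{1-1/k}$ by the Loomis--Whitney inequality. This gives (H1).

It also shows that the only connected subgraphs with $e(F)\ge2$ and $\partial F\le2d$ are the path with two edges and the $4$-cycle, both for $k=2$. In that case $n\rho^2/2\to8/e$ and $\omega_{C_4}\to8/e^2$. So \eqref{eq:omega} gives the stated values of $\sigma$. There are $O(n)$ automorphisms, and each nontrivial one moves at least $n/2$ vertices. This gives (H2).

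For (H3), call $x$ \emph{sound} if no edge of $x+\{-1,0,1\}^k$ is broken. On such a cube $\pi$ agrees with a unique automorphism, and adjacent sound vertices give the same automorphism.

We claim that every broken edge has at least $d$ broken edges within a bounded distance. If not, it is enclosed by an $\ell^\infty$-sphere of bounded radius consisting of sound vertices. After composing with an automorphism, $\pi$ is the identity near this sphere, and it moves some vertex inside. For each of the $d$ unit vectors $y$, take a moved vertex $x$ inside that is extreme in direction $y$. Then $x+y$ and all its neighbors other than $x$ are fixed. So $\{x,x+y\}$ is broken. These $d$ edges are distinct, which proves the claim.

The broken edges thus form at most $j/d$ clusters, and can be chosen in at most $C^j(n/j)^{j/d}$ ways. Delete them, and root each remaining component. Given the images of the roots, there are at most $C^j$ choices for $\pi$. Indeed, an exploration makes a choice only at an unsound vertex, or on first entering one of the $O(j)$ components of the set of sound vertices.

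The root of the largest component has $n\le|\Aut H|$ possible images. There are at most $2j/d$ other components. For a suitable constant $C_1$, at most $j/(2d)$ of them have order greater than $C_1$. Once these are placed, only $O(j)$ positions remain for the other roots. The number of permutations is therefore at most
\[ |\Aut H|\,C^j(n/j)^{3j/(2d)}j^{2j/d}\le|\Aut H|\Big(\frac{C(j/n)^{1/(2d)}}{p_0}\Big)^j. \]

\subsection*{Tight cycles}
Here $d=r\ge3$. Every nonempty $F$ with $v(F)\le n/2$ has $\partial F\ge r(r-1)\ge2d$. This gives (H1), and $\sigma_*=O(1)$ by \eqref{eq:omega}. The automorphism group is dihedral, so (H2) holds.

On a run of at least $r$ unbroken edges, $\pi$ is a rotation or a reflection. Two such runs separated by a single edge have a vertex in common. By injectivity they use the same map, so that edge is also unbroken. Thus broken edges come in clusters of size at least two, and can be chosen in at most $C^j(n/j)^{j/2}$ ways.

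Deleting them leaves at most $j$ arcs. Each is mapped onto an arc, with at most $C^j$ internal arrangements in total. So the number of permutations is at most $nC^j(n/j)^{j/2}j^j$. Since $p_0\sim e/n$, this proves (H3).

\subsection*{Random regular graphs}
Let $r=2$ and $d\ge3$, and let $H$ be uniformly random. W.h.p.\ $H$ has edge expansion bounded away from zero \cite{Bo}. Also, w.h.p.\ its connected subgraphs of bounded order contain at most one cycle, and only $O(\log n)$ of them contain one.

This gives (H1), provided that $H$ is triangle-free when $d=3$, an event of probability bounded away from zero. Trees with at least three edges have $\partial F\ge4d-6$. So \eqref{eq:omega} shows that $\sigma^2-n\rho^2/2$ is $O(1)$ for $d=3$ and $o(1)$ for $d\ge4$. Here $n\rho^2/2\sim\frac12d^2e^{-4/d}n^{4/d-1}$. For $d=3$, the scale of $\tau$ is $\sigma/\rho\sim\sqrt{n/2}$.

Put $Q=\log\log n$, and let $j(\pi)$ count the edges broken by $\pi$. Both (H2) and (H3) will follow from
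\begin{equation}\label{eq:rr}
\E\sum_{\pi\ne\mathrm{id},\ j(\pi)\le K}(Qp_0)^{j(\pi)}=o(1).
\end{equation}
Fix $\pi$ with support $A$ of size $k$. Let $b=Qp_0$ if $k\le n/\log n$, and $b=p_0/Q$ otherwise. Then $(Qp_0)^j\le e^kb^j$ for $j\le K$.

Let $F$ be the set of edges of $H$ that meet $A$; it contains all broken edges. By the configuration model, each possible $F$ has probability at most $C^kn^{-e(F)}$. For $x\in A$, let $\ell_x$ be the length of its cycle in $\pi$, and put $z_x=(Qnk^{-1/\ell_x})^{1/d}$. Put $z_x=1$ for $x\notin A$, and let $w_{xy}=z_xz_y/n=o(1)$. Every vertex of $A$ has degree $d$ in $F$. So the contribution of $\pi$ to \eqref{eq:rr} is at most
\[ C^k\prod_{x\in A}z_x^{-d}\ \sum_Fb^{|\pi F\setminus F|}\prod_{xy\in F}w_{xy}. \]

Along the orbits of $\pi$ on pairs, $F$ splits into full orbits and maximal runs, and each run has exactly one broken edge. The sum over $F$ is therefore at most the exponential of the total weight of all runs and full orbits. We check that this total is $O(k)$.
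\begin{itemize}
\item[--] Runs contribute at most $2b\big(k(Qn)^{1/d}+k^2(Qn)^{2/d}/n\big)=O(k)$.
\item[--] A full orbit of a pair leaving $A$ has length at least two. These contribute at most $kn\cdot(Qn)^{2/d}/n^2=O(k)$.
\item[--] Let $x,y\in A$ with $\ell_x\ge\ell_y$. Then $w_{xy}\le k^{-1/\ell_x}$. The orbit of $xy$ has length at least $\ell_x$, and hence weight at most $1/k$, unless $x$ and $y$ are antipodal in one cycle. There are at most $k$ antipodal pairs.
\end{itemize}
So $\pi$ contributes at most $(C/(Qn))^kk^{\mathrm{cyc}(\pi)}$, where $\mathrm{cyc}$ counts the cycles in $A$. The sum of $k^{\mathrm{cyc}}$ over all permutations of a $k$-set is $k(k+1)\cdots(2k-1)\le(2k)^k$. Summing over $A$ bounds \eqref{eq:rr} by $\sum_{k\ge2}(C/Q)^k=o(1)$. \qed

\end{document}
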